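\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ini}{in}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}
\newtheorem{open}[equation]{Open Problem}

\title{Strong Base Orderability Does Not Give\\ Regular Unimodular Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the polytope of common bases of two strongly base orderable matroids, which is always normal, need not have a regular unimodular triangulation. This refutes the Gr\"obner strengthening of a question of Gijswijt and Regts on the integer Carath\'eodory property; their original question is not decided here. Our smallest example is the intersection of the Pappus matroid with a partition matroid, a $6$-dimensional polytope with $18$ vertices. Every nontrivial group of odd order gives an example of rank three, and there is none of smaller rank. The proof uses no computer.
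\end{abstract}

\section{Introduction}

Let $M$ and $N$ be matroids on the same ground set, and let $P(M,N)$ be the convex hull of their common bases. Partitioning a multiset into $k$ common bases amounts to writing a lattice point of $kP(M,N)$ as a sum of $k$ vertices. For a single matroid, that is, for $M=N$, such decompositions exist in a very strong sense:
\begin{itemize}
\item The base polytope has the \emph{integer Carath\'eodory property}: the distinct vertices in the sum can be chosen affinely independent \cite{GR}.
\item The base polytope has a regular unimodular triangulation \cite{BL}. This implies the previous statement, and it gives the toric ideal a squarefree initial ideal.
\end{itemize}

For two matroids a decomposition may not exist. Davies and McDiarmid \cite{DM} proved that it does when both matroids are strongly base orderable. Gijswijt and Regts proved the integer Carath\'eodory property for the subclass of gammoids, and asked about the whole class \cite{GR}.

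\begin{ques}\label{q:icp}
If $M$ and $N$ are strongly base orderable, does $P(M,N)$ have the integer Carath\'eodory property?
\end{ques}

In view of \cite{BL}, a natural route to a positive answer is the following strengthening, which we formulate here.

\begin{ques}\label{q:rut}
If $M$ and $N$ are strongly base orderable, does $P(M,N)$ have a regular unimodular triangulation?
\end{ques}

The answer is positive for $M=N$, and also for two partition matroids, where $P(M,N)$ is defined by a totally unimodular system (see \cite{HPPS}). Our main result, Theorem~\ref{thm:main}, is that in general the answer is negative, even when $N$ is a partition matroid and the rank is three. This falls short of settling Question~\ref{q:icp}. It shows that the theorem of \cite{BL} does not extend to this setting, so a positive answer to Question~\ref{q:icp} would need a different kind of proof.

The argument has two steps. First we find pairs of common bases that must be edges of every unimodular triangulation, although they are not edges of the polytope. Each such pair imposes a strict inequality on the heights (Theorem~\ref{thm:conditions}). Then we show that, for the multiplication table of a group of odd order, these inequalities add up to $0<0$.

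The closest earlier work is that of Ohsugi and Hibi \cite{OH}, who found a normal $0/1$-polytope with no regular unimodular triangulation. Their example is the edge polytope of a non-bipartite graph, and the idea of adding up forced inequalities is theirs. The use of midpoints to identify edges appears in the work of Backman, Cheung, Laso\'n, Liu and Micha{\l}ek on the Fano matroid \cite{BCLLM}.

\section{Preliminaries}

\subsection{Triangulations}

Let $E$ be a finite set, and let $V\subset\{0,1\}^E$ be a nonempty set of vectors with the same positive coordinate sum. Put $P=\conv V$. Then $V$ is both the vertex set of $P$ and its set of lattice points. We call $P$ \emph{normal} if, for every $k\ge1$, each point of $kP\cap\mathbb Z^E$ is a sum of $k$ elements of $V$.

An affinely independent set $\sigma\subset V$ is \emph{unimodular} if every lattice point of its affine hull is an affine combination of $\sigma$ with integer coefficients. A triangulation of $P$ is unimodular if all of its simplices are. A triangulation $\mathcal T$ is \emph{induced} by $h:V\to\mathbb R$ if, for each $\sigma\in\mathcal T$, there is an affine function $\ell$ with $\ell=h$ on $\sigma$ and $\ell<h$ on $V\setminus\sigma$. It is \emph{regular} if it is induced by some $h$.

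The next lemma is standard. Its second part is the midpoint argument in the proof of \cite[Theorem~3.1]{BCLLM}.

\begin{lem}\label{lem:mid}
Let $\mathcal T$ be a unimodular triangulation of $P$.
\begin{enumerate}
\item[(a)] Each $z\in kP\cap\mathbb Z^E$ is a sum of $k$ vertices, with repetition allowed, of a single simplex of $\mathcal T$. In particular $P$ is normal.
\item[(b)] Let $u,w\in V$ be distinct. If no other pair of elements of $V$ has sum $u+w$, then $\{u,w\}\in\mathcal T$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\sigma\in\mathcal T$ with $z/k\in\conv\sigma$, and write $z=\sum_{v\in\sigma}\lambda_vv$ with $\lambda_v\ge0$ and $\sum\lambda_v=k$. For any $v_0\in\sigma$, the vector $z-(k-1)v_0$ is a lattice point of the affine hull of $\sigma$. Hence all $\lambda_v$ are integers, which proves (a). For (b), apply (a) with $z=u+w$ and $k=2$.
\end{proof}

\subsection{Toric ideals}

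Let $\mathbb K$ be a field. The \emph{toric ideal} $I_P$ is the kernel of the map
\[
\mathbb K[t_v:v\in V]\longrightarrow\mathbb K[x_e:e\in E],\qquad t_v\longmapsto x^v.
\]
It is spanned by the differences of monomials with the same image. Thus, for a monomial order $\prec$, a monomial lies in the initial ideal $\ini_\prec I_P$ exactly when a smaller monomial has the same image. For normal $P$, squarefree initial ideals correspond to regular unimodular triangulations \cite[Chapter~8]{St}. We prove the algebraic form of our result directly, so this correspondence is not needed.

\subsection{Matroid intersection polytopes}

We identify a subset of $E$ with its indicator vector. For matroids $M$ and $N$ on $E$ with at least one common basis, $P(M,N)$ is the convex hull of the common bases.

A matroid is \emph{strongly base orderable} if, for any two bases $X$ and $Y$, there is a bijection $\pi:X\setminus Y\to Y\setminus X$ such that $(X\setminus S)\cup\pi(S)$ is a basis for every $S\subset X\setminus Y$. A partition matroid has this property: choose $\pi$ to preserve the parts. We use two classical theorems.

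\begin{thm}[{Edmonds; see \cite[Chapter~41]{Sch}}]\label{thm:edmonds}
The polytope $P(M,N)$ is the intersection of the base polytopes of $M$ and $N$. The system of rank constraints defining this intersection is box-totally dual integral.
\end{thm}

\begin{thm}[{Davies and McDiarmid \cite{DM}; see also \cite{GR}}]\label{thm:dm}
If $M$ and $N$ are strongly base orderable, then $P(M,N)$ is normal.
\end{thm}

Let $A$, $B$, $C$ be disjoint sets of the same size $n\ge2$. A \emph{Latin square} is a set $L\subset A\times B\times C$ such that any two elements from different sets among $A,B,C$ lie in exactly one triple of $L$. We regard triples as subsets of $E=A\sqcup B\sqcup C$. Two triples of $L$ share at most one element, so the $3$-subsets of $E$ that are not in $L$ are the bases of a sparse paving matroid $M_L$. Let $N$ be the partition matroid whose bases are all the triples in $A\times B\times C$. Put
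\[
V_L=(A\times B\times C)\setminus L,\qquad P_L=P(M_L,N)=\conv V_L.
\]

For a nontrivial finite group $G$, take $A$, $B$, $C$ to be copies of $G$ and let
\[
L=\{(a,b,c):abc=1\}.
\]
In this case we write $M_G$, $V_G$ and $P_G$. We can now state the main result.

\begin{thm}\label{thm:main}
Let $G$ be a nontrivial group of odd order. Then $M_G$ and $N$ are strongly base orderable, and $P_G$ is normal. However, $P_G$ has no regular unimodular triangulation, and its toric ideal has no squarefree initial ideal. Thus the answer to Question~\ref{q:rut} is negative.
\end{thm}

\section{Conditions}

Fix a Latin square $L$. A \emph{corner} of $L$ is an ordered pair of triples $u=(a,b,c)$ and $w=(a',b',c')$ in $A\times B\times C$, differing in all three coordinates, such that
\begin{equation}\label{eq:corner}
(a,b',c'),\quad(a',b,c'),\quad(a',b',c)\quad\text{all belong to }L.
\end{equation}
The \emph{middle triples} of the corner are
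\[
v_1=(a',b,c),\qquad v_2=(a,b',c),\qquad v_3=(a,b,c').
\]
As indicator vectors they satisfy
\begin{equation}\label{eq:circuit}
2u+w=v_1+v_2+v_3.
\end{equation}
Each of $w,v_1,v_2,v_3$ differs in exactly one coordinate from a triple in \eqref{eq:corner}, and so belongs to $V_L$. The triple $u$ may or may not belong to $L$. If it does, then $u$ and the three triples in \eqref{eq:corner} form an \emph{intercalate}, that is, a subsquare of order two.

We first determine when the Davies--McDiarmid theorem applies. The equivalence of (a) and (b) below is an instance of the known fact that $M(K_4)$ is the obstruction to base orderability in rank three; we include a proof.

\begin{prop}\label{prop:sbo}
The following are equivalent.
\begin{enumerate}
\item[(a)] $L$ has no intercalate.
\item[(b)] $M_L$ is strongly base orderable.
\item[(c)] $P_L$ is normal.
\end{enumerate}
\end{prop}

\begin{proof}
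(a)$\implies$(b). We first show that no six elements of $E$ contain four triples of $L$. Suppose they did. Three triples through one element would cover seven elements, so each of the six elements lies in at most two of the four triples. There are twelve incidences, so each lies in exactly two. Every triple meets each of $A,B,C$ once, and therefore each of these sets contains exactly two of the six elements. Call them $a,a',b,b',c,c'$, where $(a,b,c)$ is one of the four triples. The second triple through $a$ avoids $b$ and $c$, so it is $(a,b',c')$. In the same way the other two are $(a',b,c')$ and $(a',b',c)$. This is an intercalate, contrary to (a).

Now let $X$ and $Y$ be bases of $M_L$. If $|X\setminus Y|\le1$, there is nothing to prove. If $X=\{z,x_1,x_2\}$ and $Y=\{z,y_1,y_2\}$ meet only in $z$, then by symmetric basis exchange we may label $y_1,y_2$ so that $\{z,y_1,x_2\}$ and $\{z,x_1,y_2\}$ are bases. The bijection $x_i\mapsto y_i$ has the required property.

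It remains to treat disjoint $X$ and $Y$. Call a cell $(x,y)\in X\times Y$ \emph{bad} if
\[
X-x+y\in L\qquad\text{or}\qquad Y-y+x\in L.
\]
For fixed $x$, any two of the triples $X-x+y$ share two elements, and so do any two of the triples $Y-y+x$. Hence each row of the array $X\times Y$ has at most two bad cells. By symmetry, so does each column. Distinct bad cells give distinct triples of $L$ inside $X\cup Y$, so by the first paragraph there are at most three bad cells in all. In particular there is no $1\times3$, $2\times2$ or $3\times1$ subarray of bad cells. By Hall's theorem there is a bijection $\pi:X\to Y$ with no bad cell $(x,\pi(x))$.

For $S=\{x\}$, the set $(X\setminus S)\cup\pi(S)$ is $X-x+\pi(x)$. For $S=X-x$ it is $Y-\pi(x)+x$. Both are bases, and the cases $S=\emptyset$ and $S=X$ are trivial.

(b)$\implies$(c). This is Theorem~\ref{thm:dm}.

(c)$\implies$(a). Suppose that $(u,w)$ is a corner with $u\in L$. The lattice point
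\[
u+w=\tfrac12(v_1+v_2+v_3+w)
\]
lies in $2P_L$. There are four ways to split it into two triples of $A\times B\times C$. One of them uses $u$, and each of the others uses a triple in \eqref{eq:corner}. So this point is not a sum of two elements of $V_L$, and $P_L$ is not normal.
\end{proof}

When there are no intercalates, every corner constrains the height function.

\begin{thm}\label{thm:conditions}
Suppose that $L$ has no intercalate. Let $(u,w)$ be a corner with middle triples $v_1,v_2,v_3$.
\begin{enumerate}
\item[(1)] If $h:V_L\to\mathbb R$ induces a unimodular triangulation of $P_L$, then
\[
2h(u)+h(w)<h(v_1)+h(v_2)+h(v_3).
\]
\item[(2)] If $\ini_\prec I_{P_L}$ is squarefree, then $t_u^2t_w\prec t_{v_1}t_{v_2}t_{v_3}$.
\end{enumerate}
\end{thm}

\begin{proof}
Since there is no intercalate, all five of $u,w,v_1,v_2,v_3$ lie in $V_L$. Of the four ways to split $u+w$ into two triples of $A\times B\times C$, three use a triple in \eqref{eq:corner}. Hence $\{u,w\}$ is the only pair in $V_L$ with sum $u+w$.

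(1) By Lemma~\ref{lem:mid}(b), $\{u,w\}$ is an edge of the triangulation. Choose an affine function $\ell$ that equals $h$ at $u$ and $w$ and is smaller than $h$ on the rest of $V_L$. The coefficients on each side of \eqref{eq:circuit} add up to three, so
\[
2h(u)+h(w)=2\ell(u)+\ell(w)=\sum_{i=1}^3\ell(v_i)<\sum_{i=1}^3h(v_i).
\]

(2) No other monomial has the same image as $t_ut_w$, so $t_ut_w\notin\ini_\prec I_{P_L}$. As this ideal is squarefree, it does not contain $t_u^2t_w$ either. By \eqref{eq:circuit}, the distinct monomials $t_u^2t_w$ and $t_{v_1}t_{v_2}t_{v_3}$ have the same image. The first is therefore the smaller.
\end{proof}

\section{The counterexamples}

\subsection{Groups of odd order}

A vertex of $P_L$ can play five roles in a corner: $u$, $w$, $v_1$, $v_2$ or $v_3$. We show that, for a group of odd order, each vertex plays each role exactly once. Four of the five statements hold more generally.

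\begin{lem}\label{lem:four}
Suppose that $L$ has no intercalate, and let $\mathcal C$ be its set of corners. Each of the four maps $\mathcal C\to V_L$ sending a corner to $w$, $v_1$, $v_2$ or $v_3$ is a bijection.
\end{lem}

\begin{proof}
Let $w=(a',b',c')\in V_L$. By the Latin property, there are unique $a,b,c$ satisfying \eqref{eq:corner}. Since $w\notin L$, we have $a\ne a'$, $b\ne b'$ and $c\ne c'$. So exactly one corner has second entry $w$. In particular $|\mathcal C|=|V_L|$.

A corner is also determined by $v_1=(a',b,c)$. Indeed, $(a',b',c)\in L$ determines $b'$, and $(a',b,c')\in L$ determines $c'$. Then $(a,b',c')\in L$ determines $a$. The map to $v_1$ is thus injective, and hence bijective. The same argument applies to $v_2$ and $v_3$.
\end{proof}

\begin{lem}\label{lem:fifth}
Let $G$ be a nontrivial group of odd order. Then its Latin square has no intercalate, and the map $\mathcal C\to V_G$ sending $(u,w)$ to $u$ is a bijection.
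\end{lem}

\begin{proof}
For a corner, the conditions \eqref{eq:corner} read
\[
ab'c'=1,\qquad a'bc'=1,\qquad a'b'c=1.
\]
The first and the third give
\begin{equation}\label{eq:solve}
c'=(b')^{-1}a^{-1},\qquad a'=c^{-1}(b')^{-1}.
\end{equation}
Substituting in the second gives $(b')^{-1}b(b')^{-1}=ca$, and therefore
\begin{equation}\label{eq:square}
\bigl(b(b')^{-1}\bigr)^2=bca.
\end{equation}
Since $|G|$ is odd, squaring is a bijection of $G$, with inverse $g\mapsto g^{(|G|+1)/2}$.

If $u\in L$, then $abc=1$ and so $bca=1$. Now \eqref{eq:square} gives $b=b'$, a contradiction. Hence there is no intercalate, and $u\in V_G$ for every corner.

Equation \eqref{eq:square} also shows that $u$ determines $b'$, and then \eqref{eq:solve} determines $a'$ and $c'$. So the map $(u,w)\mapsto u$ is injective. By Lemma~\ref{lem:four} we have $|\mathcal C|=|V_G|$, so it is bijective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
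By Lemma~\ref{lem:fifth} and Proposition~\ref{prop:sbo}, the matroid $M_G$ is strongly base orderable and $P_G$ is normal. The set $\mathcal C$ is nonempty, as it has $|G|^3-|G|^2$ elements.

Suppose that $h$ induces a unimodular triangulation of $P_G$. Add the inequalities of Theorem~\ref{thm:conditions}(1) over all corners. By Lemmas~\ref{lem:four} and~\ref{lem:fifth}, the result is
\[
3\sum_{v\in V_G}h(v)<3\sum_{v\in V_G}h(v),
\]
which is impossible.

Suppose that $\ini_\prec I_{P_G}$ is squarefree. A monomial order is compatible with multiplication, so we may multiply the relations of Theorem~\ref{thm:conditions}(2) over all corners. This gives
\[
\prod_{v\in V_G}t_v^3\prec\prod_{v\in V_G}t_v^3,
\]
which is again impossible.
\end{proof}

\subsection{The Pappus matroid}

Take $G=\mathbb Z/3\mathbb Z$, written additively, and identify $A$, $B$, $C$ with the three vertical lines of the affine plane $\mathbb F_3^2$. The points $(0,a)$, $(1,b)$, $(2,c)$ are collinear exactly when $a+b+c=0$. So $L$ consists of the nine non-vertical lines. These form the Pappus configuration, and $M_G$ is the Pappus matroid.

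The polytope $P_G$ is the convex hull of $18$ of the $27$ vertices of $\Delta_2\times\Delta_2\times\Delta_2$, where $\Delta_2$ is a triangle. It has dimension six. Indeed, for $a\ne a'$ we can choose $b,c$ so that $-b-c$ is the third element of $G$. Then $(a,b,c)$ and $(a',b,c)$ are both vertices, and the same holds in the other two coordinates. The contradiction in this case is the sum of $18$ inequalities.

Together with Theorem~\ref{thm:edmonds}, this gives the following.

\begin{cor}
There is a normal, box-totally dual integral $0/1$-polytope of dimension $6$ with $18$ vertices that has no regular unimodular triangulation.
\end{cor}

\section{Towards a characterization: the rank}

We do not know which pairs of strongly base orderable matroids give a regular unimodular triangulation. We can, however, answer Question~\ref{q:rut} in each rank.

\begin{thm}
Let $r\ge1$. The polytope $P(M,N)$ has a regular unimodular triangulation for all strongly base orderable matroids $M$ and $N$ of rank $r$ with a common basis if and only if $r\le2$.
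\end{thm}

\begin{proof}
Let $r\ge3$. Add the same $r-3$ coloops to both matroids in Theorem~\ref{thm:main}. They remain strongly base orderable, and the polytope only acquires $r-3$ constant coordinates. So it still has no regular unimodular triangulation.

Let $r\le2$. By Theorem~\ref{thm:edmonds}, $P(M,N)$ is defined by the equations $\sum_{e\in E}x_e=r$ and $x_e=0$ for each loop $e$ of either matroid, together with the inequalities
\[
x_e\ge0\quad(e\in E),\qquad \sum_{e\in F}x_e\le1\quad(F\text{ a parallel class of }M\text{ or }N).
\]
At every vertex, the slack of each inequality is $0$ or $1$. Thus $P(M,N)$ has lattice width one with respect to each of its facets. Every pulling triangulation of such a polytope is unimodular \cite[Section~2.1]{HPPS}, and pulling triangulations are regular.
\end{proof}

\section{Open problems}

Besides Question~\ref{q:icp}, our argument leaves an intermediate question. It uses the height function in an essential way, and so does not exclude non-regular triangulations.

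\begin{open}
Does $P(M,N)$ have a unimodular triangulation whenever $M$ and $N$ are strongly base orderable? In particular, does $P_{\mathbb Z/3\mathbb Z}$ have one?
\end{open}

If $G$ has even order, an element of order two gives an intercalate, so $P_G$ is not normal by Proposition~\ref{prop:sbo}. With Lemma~\ref{lem:mid}(a) and Theorem~\ref{thm:main}, this shows that $P_G$ has no regular unimodular triangulation for any nontrivial finite group $G$. For Latin squares without intercalates, the group law entered the proof only through the bijection in Lemma~\ref{lem:fifth}.

\begin{open}
Is there a Latin square $L$ of order at least two for which $P_L$ has a regular unimodular triangulation?
\end{open}

\end{document}
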